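\documentclass[reqno,11pt]{amsart}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Zero-electron-mass limit for weak solutions]{Zero-electron-mass and relaxation limits for finite energy weak solutions of a hydrodynamic model for charge-carrier transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isentropic Euler--Poisson model for charge carriers, in any space dimension, when the electron mass and the momentum relaxation time tend to zero. We prove that weak solutions converge strongly, on every time interval, to a solution of the drift-diffusion system if the mobility stays finite, and to thermal equilibrium if it diverges. The data need only have bounded energy. They may be ill prepared and contain vacuum, and neither an $L^\infty$ bound nor regularity of the limit is assumed. We also obtain a rate of convergence, and we show that for a positive H\"older continuous doping profile every weak solution with nonincreasing energy relaxes exponentially to equilibrium. The main tool is a second order differential inequality for the Wasserstein distance, which holds across shocks because the momentum flux is positive semidefinite.
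\end{abstract}
\maketitle

\section{Introduction}

\subsection{Model}
We consider the hydrodynamic model
\begin{equation}\label{model}
\begin{aligned}
&n_t+\dv(nv)=0,\\
&m_e\big[(nv)_t+\dv(nv\otimes v)\big]+\nabla n^\gamma=n\nabla V-\frac{m_e}{\tau_p}\,nv,\\
&\Delta V=n-b .
\end{aligned}
\end{equation}
Here $n$ and $v$ are the density and velocity of the electrons, $V$ is the electric potential, $m_e$ is the electron mass and $\tau_p$ is the momentum relaxation time. The function $b$ is the doping profile of a semiconductor or the ion density of a plasma. Since $m_e$ is very small, in practice one drops the inertial terms and uses the drift-diffusion equations or a Boltzmann type law. Our aim is to justify this for solutions of any size, after shocks have formed.

Chen, Donatelli and Marcati \cite{CDM} studied the limit $m_e\to0$ with ill prepared data for the Anile--Pennisi model, which also contains viscosity and heat conduction. They work with smooth solutions on a finite time interval, a flat doping profile and a temperature of order $m_e$. We keep the pressure of order one, as in the formulation of Goudon, J\"ungel and Peng \cite{GJP}. For smooth solutions this regime is treated in \cite{AC,XZ,GGPS}.

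If the mobility $\tau_p/m_e$ is kept fixed, then $m_e\to0$ is the classical relaxation limit. In one dimension it was established by compensated compactness, beginning with Marcati and Milani \cite{MM} and Marcati and Natalini \cite{MN}. In three dimensions Lattanzio and Marcati \cite{LM} proved it for weak solutions that are assumed to be uniformly bounded in $L^\infty$. No such bound is known. The relative energy method of Lattanzio and Tzavaras \cite{LT1,LT2}, used for the zero-electron-mass limit by Alves and Tzavaras \cite{AT}, needs no $L^\infty$ bound. However, it requires a regular limit solution away from vacuum and data that converge in energy. The picture for large time behavior is similar: there are results for entropy solutions in one dimension \cite{HPY} and for small smooth solutions in several dimensions \cite{HMW,GS}.

To our knowledge, both the limit and the large time behavior have remained open for general finite energy solutions in dimension $d\ge2$. The energy bounds the pressure and the convective flux only in $L^1$, where the div-curl lemma and the Calder\'on--Zygmund estimates fail.

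We avoid these tools by testing the momentum equation with an optimal transport map. The idea of differentiating the Wasserstein distance twice along a damped Euler flow, in order to study equilibration and the overdamped limit, is due to Carrillo, Choi and Tse \cite{CCT}, who use it for regular solutions under convexity assumptions on the potentials. Testing a positive semidefinite flux with the Hessian of a convex function is the basis of Serre's compensated integrability \cite{Se}. We show that the second order inequality holds for all weak solutions and that it yields strong compactness. We also show how to control the Coulomb force, which is not displacement convex, when the density is unbounded.

\subsection{Scaled system}
We work on $\T^d=\R^d/\mathbb Z^d$, $d\ge1$, with $\int n=\int b=1$, and we assume
\[
\gamma>\frac{2d}{d+1}.
\]
For $d=3$ this is $\gamma>3/2$, which includes the monatomic value $5/3$. We fix $q$ with $\frac{2d}{d+1}<q<\min\{\gamma,2\}$. We then fix a finite $p>q'$ with $\frac1p>\frac1q-\frac1d$, so that, on functions of mean zero,
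\begin{equation}\label{comp}
\nabla\Delta^{-1}:L^q\to L^p\quad\text{is compact}.
\end{equation}
The background $b$ is always bounded in $L^q$, uniformly in time. Hence $n\nabla V$ is integrable whenever $n\in L^\gamma$.

Put $m_e=\e^2$, $j=nv$ and $\nu=m_e/\tau_p$. We study
\begin{equation}\label{S}\tag{$S_\e$}
\begin{aligned}
&n_t+\dv j=0,\qquad \Delta V=n-b,\\
&\e^2\Big[j_t+\dv\frac{j\otimes j}{n}\Big]+\nabla n^\gamma+\dv R=n\nabla V-\nu j .
\end{aligned}
\end{equation}
A \emph{solution} on a bounded time interval is a triple $(n,j,R)$ satisfying \eqref{S} in the sense of distributions, such that:
\begin{itemize}
\item $n$ is a bounded, weakly continuous curve of probability densities in $L^\gamma$;
\item $|j|^2/n$ is integrable in space and time;
\item $R(t)$ is a weakly measurable family of measures with values in the symmetric positive semidefinite matrices, whose total mass is integrable in time.
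\end{itemize}
Weak solutions of \eqref{model} correspond to $R=0$. We allow a Reynolds stress $R$ because the existence of weak solutions for all data is open when $d\ge2$. We write
\[
k(t)=\e^2\!\int\frac{|j|^2}{n},\qquad r(t)=\int\tr R(t),\qquad U(n)=\int\frac{n^\gamma}{\gamma-1},\qquad h(n)=\frac{\gamma n^{\gamma-1}}{\gamma-1},
\]
and the energy is $\E(n,j)=\frac12k+U(n)+\frac12\int|\nabla V|^2$.

Let $b$ be independent of time. A solution on $[0,\infty)$ with $j$ weakly continuous in $L^{2\gamma/(\gamma+1)}$ is called \emph{dissipative} if there is a function $E(t)$, with $E(0)=\E(0)$, such that
\begin{equation}\label{diss}
\begin{gathered}
E(t)+\nu\int_0^t\!\!\int\frac{|j|^2}{n}\quad\text{is nonincreasing},\\
D(t):=E(t)-\E(t)\ge0\ \text{ for all }t,\qquad r(t)\le c_0D(t)\ \text{ for a.e. }t,
\end{gathered}
\end{equation}
where $c_0=\max\{2,d(\gamma-1)\}$; compare \cite{BFH}. We call $\bar D=\operatorname{ess\,sup}D$ the \emph{defect}. Weak solutions that satisfy the energy inequality in differential form have $\bar D=0$. In the Appendix we show that \emph{all finite energy data admit global dissipative solutions with arbitrarily small defect}. So our results apply to all such data, in every dimension.

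Setting $\e=0$ leads to the drift-diffusion system
\begin{equation}\label{DD}
n_t+\dv j=0,\qquad \nu j=n\nabla V-\nabla n^\gamma,\qquad \Delta V=n-b .
\end{equation}
If $\nu$ vanishes too, we expect thermal equilibrium, the polytropic form of the Boltzmann law:
\begin{equation}\label{EQ}
h(n)-V=\text{const},\qquad \Delta V=n-b .
\end{equation}

\subsection{Main results}
The basic assumption is the bound
\begin{equation}\label{bound}
\sup_{0\le t\le T}\int\big(n^\gamma+|b|^q\big)+\nu\int_0^T\!\!\int\frac{|j|^2}{n}\le M .
\end{equation}
For dissipative solutions it follows from a bound on the initial energy. This allows initial velocities of size $1/\e$ and initial densities that oscillate, concentrate or vanish. In the first theorem the background may move.

\begin{thm}\label{T1}
Let $(n^\e,j^\e,R^\e)$ be solutions of \eqref{S} on $[0,T]$, with $\nu=\nu_\e>0$ and $b=b^\e(t,x)$, that satisfy \eqref{bound}. Assume that $b^\e\to b$ in $C([0,T];L^q_{\rm weak})$ and that
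\[
\tau_p=\frac{\e^2}{\nu_\e}\to0,\qquad \nu_\e\to\nu\in[0,\infty),\qquad \int_0^Tr^\e\,dt\to0 .
\]
\begin{enumerate}
\item[(a)] If $\nu>0$, then along a subsequence $n^\e\to n$ strongly in $L^\gamma((0,T)\times\T^d)$ and in $C([0,T];L^\gamma_{\rm weak})$, and $j^\e\rightharpoonup j$ in $L^2(0,T;L^{2\gamma/(\gamma+1)})$. The limit is a weak solution of \eqref{DD}.
\item[(b)] If $\nu=0$ and $b\ge0$, then $n^\e\to n$ strongly in $L^\gamma((0,T)\times\T^d)$, where $n(t)$ is, for a.e. $t$, the unique solution of \eqref{EQ} with background $b(t)$.
\end{enumerate}
In both cases $\nabla V^\e\to\nabla V$ in $L^p((0,T)\times\T^d)$, and $b^\e\nabla V^\e\to b\nabla V$ in the sense of distributions.
\end{thm}

The second theorem gives a rate in the quadratic Wasserstein distance $W$. The limit may have vacuum regions and free boundaries.

\begin{thm}\label{T2}
Let $b\in L^\infty(\T^d)$ and $\nu>0$ be fixed, and let $\bar n$ be a bounded weak solution of \eqref{DD} on $[0,T]$, with potential $\bar V$. There are $C>0$ and $\theta\in(0,1]$, independent of $\e\in(0,T)$, such that every solution of \eqref{S} with \eqref{bound} satisfies
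\[
\sup_{0\le t\le T}W^2(n(t),\bar n(t))\le C\Big(W^2(n(0),\bar n(0))+\e+\int_0^Tr\,dt\Big)^\theta .
\]
If $\nabla^2\bar V$ is bounded, then $\theta=1$.
\end{thm}

The third theorem holds for all values of $m_e$ and $\tau_p$. It describes both the initial layer and the large time behavior.

\begin{thm}\label{T3}
Let $b=b(x)$ be positive and H\"older continuous, let $\bar n$ solve \eqref{EQ}, and put $\HH(t)=\E(t)-\E(\bar n,0)\ge0$. For every $M$ there are $C,c>0$, depending only on $M,b,\gamma,d$, with the following property. For all $\e,\nu>0$, every dissipative solution with $\E(0)\le M$ satisfies
\[
\HH(t)\le C\,\HH(0)\exp\Big(-\frac{c\,\nu\,t}{\e^2+\nu^2}\Big)+C\bar D\qquad\text{for all }t\ge0 .
\]
In particular, weak solutions that satisfy the energy inequality converge exponentially to $(\bar n,0)$ in the energy norm, whatever the size of the data and the variation of $b$.
\end{thm}

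\begin{rem}
Theorem \ref{T1} covers two-species models. Let $b^\e$ be, up to a fixed doping profile, the density of a second fluid whose current is bounded in $L^2(0,T;L^1)$. Then the assumed convergence of $b^\e$ holds along a subsequence, by the Arzel\`a--Ascoli theorem. For a two-fluid plasma the total energy inequality supplies this bound and \eqref{bound}, provided the adiabatic exponent of the ions also exceeds $\frac{2d}{d+1}$. Part (b) then identifies the electron density and the force on the ions for all time, whatever singularities the ions develop. For electrons and holes that are both light, part (a) applied to each species gives the bipolar drift-diffusion system.
\end{rem}

\begin{rem}
For $\nu\le\e$ the exponent in Theorem \ref{T3} is comparable to $t/\tau_p$. The solution $n=b=1$, $j=j_0e^{-t/\tau_p}$ shows that this order is optimal. We do not treat the viscous stress and the energy equation of \cite{CDM}, or the frictionless limit of \cite{AT}.
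\end{rem}

Section 2 describes the limiting systems. Section 3 proves the second order inequality, and Section 4 derives from it estimates that are uniform in $\e$ and $\nu$. The theorems are proved in Section 5. The Appendix constructs the dissipative solutions.

\section{Limiting systems}

\subsection{Drift-diffusion system}
By a weak solution of \eqref{DD} we mean a solution of \eqref{S} with $\e=0$ and $R=0$; in particular $|j|^2/n$ is integrable. Theorem \ref{T1}(a) and the Appendix give such a solution for every initial density in $L^\gamma$. For the theory of bounded solutions, which is based on the maximum principle, see \cite{J}.

\subsection{Thermal equilibrium}
The limit of the momentum equation for $\nu=0$ is $\nabla n^\gamma=n\nabla V$. In the presence of vacuum this is formally weaker than \eqref{EQ}, since the constant could differ between components of $\{n>0\}$. For a nonnegative background this does not happen.

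\begin{lem}\label{rigid}
Let $0\le b\in L^q$, and let $n\in L^\gamma$ be a probability density with $\nabla n^\gamma=n\nabla V$ and $\Delta V=n-b$. Then $n$ solves \eqref{EQ}. Moreover, \eqref{EQ} has at most one such solution.
\end{lem}

\begin{proof}
We have $n^\gamma\in W^{1,1}$ and $V\in H^1$. For $\delta>0$ the function $\max\{h(n),\delta\}$ is a Lipschitz function of $n^\gamma$, and its gradient is $1_{\{h(n)>\delta\}}\nabla V$. Letting $\delta\to0$ gives $h(n)\in H^1$ and $\nabla h(n)=1_{\{n>0\}}\nabla V$.

Test the Poisson equation with $\zeta=(1-h(n)/\delta)_+$. This gives
\[
\frac1\delta\int_{\{0<h(n)<\delta\}}|\nabla V|^2+\int b\zeta=\int n\zeta\le h^{-1}(\delta).
\]
Now test it with $\zeta\arctan V$. Since $\zeta=1$ where $n=0$,
\[
\int_{\{n=0\}}\frac{|\nabla V|^2}{1+V^2}\le\frac\pi2\Big(\frac1\delta\int_{\{0<h(n)<\delta\}}|\nabla V|^2+\int(n+b)\zeta\Big)\le\pi h^{-1}(\delta).
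\]
Letting $\delta\to0$, we find $\nabla V=0$ a.e. on $\{n=0\}$. Therefore $h(n)-V$ is constant.

Two solutions of \eqref{EQ} satisfy $\int(h(n_1)-h(n_2))(n_1-n_2)=-\int|\nabla(V_1-V_2)|^2$, so they coincide.
\end{proof}

Suppose that $b$ is positive and H\"older continuous. The constants $h(\min b)$ and $h(\max b)$ are a subsolution and a supersolution of $\Delta y=h^{-1}(y)-b$. Hence \eqref{EQ} has a solution $(\bar n,\bar V)$ of class $C^2$, with $\min b\le\bar n\le\max b$. For a probability density $n$ put $\rho=n-\bar n$, $Z=\Delta^{-1}\rho$ and
\[
S(n)=U(n)-U(\bar n)-\int\bar V\rho=\frac1{\gamma-1}\int\big(n^\gamma-\bar n^\gamma-\gamma\bar n^{\gamma-1}\rho\big).
\]
The last integrand is at least $c\rho^2$ where $n\le2\max b$, and at least $c|\rho|^q$ elsewhere. Since $q<2$, for $\|n\|_\gamma\le M$ we obtain
\begin{equation}\label{coerc}
\|\rho\|_q^2+\|\nabla Z\|_p^2\le CS,\qquad \HH=\tfrac12k+S+\tfrac12\|\nabla Z\|_2^2\le\tfrac12k+CS .
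\end{equation}

\section{A second order inequality for weak solutions}

We first collect the facts on optimal transport that we need. For (1) see \cite{CE,Mc}, for (2) see \cite{AGS}, and for (3) see \cite{Lo}.

\begin{prop}\label{OT}
Let $n$ and $\sigma$ be probability densities on $\T^d$.
\begin{enumerate}
\item There is a periodic $\varphi$, with $|x|^2/2-\varphi$ convex, such that $\Theta={\rm id}-\nabla\varphi$ pushes $n$ forward to $\sigma$. These properties determine the displacement $\xi=\nabla\varphi$ a.e. on $\{n>0\}$. One has $|\xi|\le\sqrt d/2$ and $W^2(n,\sigma)=\int n|\xi|^2$. Moreover $n=\sigma(\Theta)J$ a.e. on $\{n>0\}$, where $J=\det(\I-\nabla^2\varphi)$ and $\nabla^2\varphi$ is the absolutely continuous part of the measure $D^2\varphi$.
\item The distance $W$ metrizes the weak convergence of probability measures, and $W^2$ is convex in each argument. If $n_t+\dv j=0$, then
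\[
W(n(t_1),n(t_2))\le\int_{t_1}^{t_2}\Big(\int\frac{|j|^2}{n}\Big)^{1/2}dt .
\]
\item If $0\le n_1,\sigma_1\le L$ have the same mass, then $\|\nabla\Delta^{-1}(n_1-\sigma_1)\|_2\le L^{1/2}W(n_1,\sigma_1)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{key}
Let $\e,\nu\ge0$, and let $(n,j,R)$ be a solution of \eqref{S} on an open interval. Let $\sigma\in L^\gamma$ be a probability density with $\sigma\le M$, where $M=\infty$ is allowed. Denote by $\xi(t)$ the displacement from $n(t)$ to $\sigma$, and put
\[
w(t)=\tfrac12W^2(n(t),\sigma),\qquad G(t)=\int_{\{n>2M\}}n^\gamma .
\]
There is $c_*=c_*(d,\gamma)>0$ such that, in the sense of distributions,
\begin{equation}\label{main}
\e^2w''+\nu w'+U(n)-U(\sigma)+c_*G\le k+r+\int n\nabla V\cdot\xi .
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1. Regularization.} Let a subscript $\delta$ denote convolution with a smooth approximate identity that has compact support in $t$ and is strictly positive in $x$. Then $n_\delta$ is smooth and positive. Put $u=j_\delta/n_\delta$, $f=n\nabla V$ and
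\[
P=\e^2\Big[\Big(\frac{j\otimes j}{n}\Big)_\delta-n_\delta u\otimes u\Big]+\big[(n^\gamma)_\delta-n_\delta^\gamma\big]\I+R_\delta .
\]
The functions $(n,j)\mapsto(j\cdot e)^2/n$, $e\in\R^d$, and $n\mapsto n^\gamma$ are convex. So $P$ is positive semidefinite, by Jensen's inequality. With $\dot u=u_t+u\cdot\nabla u$, the regularized equations read
\begin{equation}\label{reg}
\partial_tn_\delta+\dv(n_\delta u)=0,\qquad n_\delta(\e^2\dot u+\nu u)=-\nabla n_\delta^\gamma-\dv P+f_\delta .
\end{equation}

{\bf Step 2. Differentiation of the distance.} Let $w_\delta(t)=\frac12W^2(n_\delta(t),\sigma)$. Fix $t$, and let $\xi_\delta=\nabla\varphi_\delta$ be the displacement from $n_\delta(t)$ to $\sigma$. Let $X_s$ be the flow of $u$ from time $t$ to time $t+s$, lifted to $\R^d$. Coupling $X_s(x)$ with $x-\xi_\delta(x)$ gives
\[
w_\delta(t+s)\le\Psi(s):=\frac12\int|X_s(x)-x+\xi_\delta(x)|^2\,n_\delta(t,x)\,dx,
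\]
with equality at $s=0$. The function $\Psi$ is smooth, with bounds that are locally uniform in $t$, and
\[
\Psi'(0)=\int n_\delta u\cdot\xi_\delta,\qquad \Psi''(0)=\int n_\delta\big(|u|^2+\dot u\cdot\xi_\delta\big).
\]
Hence $w_\delta$ is locally semiconcave, and the singular part of $w_\delta''$ is nonpositive. At every point where $w_\delta$ has a second order expansion, $w_\delta'=\Psi'(0)$ and $w_\delta''\le\Psi''(0)$. Using \eqref{reg} and integrating by parts, we get
\[
\e^2w_\delta''+\nu w_\delta'\le\e^2\int n_\delta|u|^2+\int(n_\delta^\gamma\I+P):D^2\varphi_\delta+\int f_\delta\cdot\xi_\delta .
\]

{\bf Step 3. The stress terms.} As measures, $D^2\varphi_\delta\le\nabla^2\varphi_\delta\,dx\le\I\,dx$. Since $P\ge0$, it follows that
\[
\e^2\int n_\delta|u|^2+\int P:D^2\varphi_\delta\le\e^2\int n_\delta|u|^2+\int\tr P=k_\delta+r_\delta+d\int\big[(n^\gamma)_\delta-n_\delta^\gamma\big].
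\]
For the pressure, the arithmetic-geometric mean inequality gives $\tr\nabla^2\varphi_\delta\le d(1-J^{1/d})$. Proposition \ref{OT}(1) gives $\int\sigma^\gamma=\int n_\delta^\gamma J^{1-\gamma}$. Therefore
\[
\int n_\delta^\gamma\,\I:D^2\varphi_\delta\le U(\sigma)-U(n_\delta)-\int n_\delta^\gamma\,\Gamma(J),\qquad \Gamma(J)=\frac{J^{1-\gamma}-1}{\gamma-1}+d(J^{1/d}-1).
\]
We have $\Gamma(1)=0$, and $\Gamma'(J)=J^{1/d-1}-J^{-\gamma}$ has the sign of $J-1$. So $\Gamma\ge0$. Where $n_\delta>2M$ we have $J>2$, and hence $\Gamma(J)\ge c_*:=\Gamma(2)>0$.

{\bf Step 4. The limit $\delta\to0$.} We have $w_\delta\to w$ pointwise and boundedly. Locally in time, $n_\delta\to n$ in $L^\gamma$, while $(n^\gamma)_\delta\to n^\gamma$, $f_\delta\to f$, $k_\delta\to k$ and $r_\delta\to r$ in $L^1$. The term $G$ is handled by Fatou's lemma.

It remains to treat the force. Along a subsequence, $n_\delta(t)\to n(t)$ and $f_\delta(t)\to f(t)$ in $L^1(\T^d)$ for a.e. $t$. Fix such a $t$. The potentials $\varphi_\delta$, normalized to have mean zero, are uniformly Lipschitz and semiconcave. So any subsequence has a further subsequence that converges uniformly, with gradients converging a.e. The limit has the properties in Proposition \ref{OT}(1) for the pair $(n(t),\sigma)$, so its gradient equals $\xi$ a.e. on $\{n>0\}$. Since $f=0$ where $n=0$, we get $\int f_\delta\cdot\xi_\delta\to\int f\cdot\xi$. This convergence also holds in $L^1_{\rm loc}$ in time, because $\xi_\delta$ is uniformly bounded. This proves \eqref{main}.
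\end{proof}

\section{Uniform estimates}

In this section $C$ denotes constants that do not depend on $\e$, on $\nu$ or on the solution, except through the stated bounds.

\subsection{The electric force}
Since $1<p'<q$, there is $a\in(0,1)$ such that $\|g\|_{p'}\le\|g\|_1^a\|g\|_q^{1-a}$ for all $g$.

\begin{lem}\label{coul}
Let $n,\sigma$ be probability densities with $\|n\|_\gamma\le M$. Let $\xi$ be the displacement from $n$ to $\sigma$, and let $W=W(n,\sigma)$.
\begin{enumerate}
\item If $\|b\|_q\le M$ and $\Delta V=n-b$, then $\big|\int n\nabla V\cdot\xi\big|\le CW^a$.
\item If $\sigma\le M$ and $\Delta Z=n-\sigma$, then $\big|\int n\nabla Z\cdot\xi\big|\le CW^2+c_*G$, where $G=\int_{\{n>2M\}}n^\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{comp} and the bounds $\|n\xi\|_1\le W$, $\|n\xi\|_q\le C$.

For (2), put $n_1=n1_{\{n\le2M\}}$ and $n_2=n-n_1$. Let $\sigma_i$ be the push-forward of $n_i$ by $\Theta$, and let $\Delta Z_i=n_i-\sigma_i$. Then $0\le\sigma_i\le\sigma\le M$ and $W(n_1,\sigma_1)\le W$. By Proposition \ref{OT}(3) and elliptic regularity,
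\[
\|\nabla Z_1\|_2\le CW,\qquad \|\nabla Z_1\|_\infty\le C .
\]
Next, $\int\sigma_2=\int n_2\le CG$, and so $\|n_2\|_q^q+\|\sigma_2\|_q^q\le CG$. As $G\le C$ and $q<2$, this gives
\[
\|\nabla Z_2\|_p+\|n_2\xi\|_q\le CG^{1/2},\qquad \|n_2\xi\|_1\le CG^{1/2}W .
\]
We can now estimate the three parts of the integral:
\begin{align*}
\int n_1|\nabla Z||\xi|&\le C\|\nabla Z\|_2W\le CW(W+G^{1/2}),\\
\int n_2|\nabla Z_1||\xi|&\le CG^{1/2}W,\\
\int n_2|\nabla Z_2||\xi|&\le\|n_2\xi\|_{p'}\|\nabla Z_2\|_p\le CW^aG .
\end{align*}
If $W$ is below a small constant $W_0$, their sum is at most $CW^2+c_*G$. If $W\ge W_0$, the integral is bounded by $C\le CW_0^{-2}W^2$.
\end{proof}

Now let $b$ be independent of time, let $|b|,\sigma\le M$, and let $\Delta V_\sigma=\sigma-b$. Then $\nabla V_\sigma$ is log-Lipschitz. We put $\Omega(y)=y\log(ed/y)$ in general, and $\Omega(y)=y$ if $|\nabla^2V_\sigma|\le M$. In both cases $\Omega$ is concave and increasing on $[0,d]$, and $\Omega(y)\ge y$. Let $\xi$ be the displacement from any probability density $n_1$ to another one, $n_2$. Taylor's formula and Jensen's inequality give
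\begin{equation}\label{taylor}
\int n_1\nabla V_\sigma\cdot\xi\le\int V_\sigma(n_1-n_2)+C\,\Omega\big(\tfrac12W^2(n_1,n_2)\big).
\end{equation}
We write $V=V_\sigma+Z$ in \eqref{main} and use \eqref{taylor} and Lemma \ref{coul}(2). The term $c_*G$ cancels. For solutions with $\|n\|_\gamma\le M$ we obtain
\begin{equation}\label{EVI}
\e^2w''+\nu w'+U(n)-U(\sigma)-\int V_\sigma(n-\sigma)\le k+r+C\,\Omega(w).
\end{equation}

\subsection{The fast time scale}
On a window $[t_0,t_0+\e]$ put $s=(t-t_0)/\e$ and $m=\e j$. Then $(n,m,R)$ solves $(S_1)$ on $[0,1]$ with friction coefficient $\beta=\nu/\e$, and $k=\int|m|^2/n$ is unchanged. For such a solution we define
\[
\K=\int_0^1\big[(1+\beta^2)k+r\big]ds .
\]
Let $\omega=\sup_sW(n(s),\sigma)$. Proposition \ref{OT}(2) and the Cauchy--Schwarz inequality give
\begin{equation}\label{win}
W(n(s),n(s'))\le\K^{1/2},\qquad (1+\beta)\int_0^1\!\!\int|m|\le2\K^{1/2},\qquad \beta\int_0^1|w'|\le\omega\,\K^{1/2}.
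\end{equation}

\begin{lem}\label{compact}
Let $(n_l,m_l,R_l)$ be solutions of $(S_1)$ on $[0,1]$, with friction coefficients $\beta_l\ge0$ and backgrounds $b_l$, such that $\|n_l(s)\|_\gamma+\|b_l(s)\|_q\le M$. Assume that $\K_l\to0$ and that, for every $s$, $b_l(s)\rightharpoonup b$ in $L^q$, where $b\ge0$ does not depend on $s$. Then \eqref{EQ} has a solution $N$, and $n_l\to N$ strongly in $L^\gamma((0,1)\times\T^d)$.
\end{lem}

\begin{proof}
Along a subsequence, $n_l(0)\rightharpoonup N$ in $L^\gamma$. By \eqref{win}, $\omega_l=\sup_sW(n_l(s),N)\to0$, so $n_l(s)\rightharpoonup N$ for every $s$. Apply \eqref{main} with $\sigma=N$ and test it with $0\le\chi\in C_c^\infty(0,1)$. By \eqref{win} and Lemma \ref{coul}(1),
\[
\int_0^1\chi\,\big[U(n_l)-U(N)\big]ds\le C_\chi\big(\omega_l^2+\K_l+\omega_l^a\big)\to0 .
\]
Since $U(n_l)$ is bounded, we may let $\chi$ increase to $1$. We get $\limsup\int_0^1\!\int n_l^\gamma\le\int N^\gamma$. By the uniform convexity of $L^\gamma$, the convergence is strong.

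By \eqref{comp}, $\nabla V_l(s)\to\nabla V$ in $L^p$ for every $s$, where $\Delta V=N-b$. In the momentum equation the terms $m_l$, $\beta_lm_l$, $m_l\otimes m_l/n_l$ and $R_l$ tend to zero in total mass. Hence $\nabla N^\gamma=N\nabla V$. By Lemma \ref{rigid}, $N$ is the unique solution of \eqref{EQ}, so the whole sequence converges.
\end{proof}

From now on we fix $0\le\chi\in C_c^\infty(0,1)$ with $\int\chi=1$. The next lemma is a quantitative form of the previous one.

\begin{lem}\label{obs}
Let $b$ and $\bar n$ be as in Theorem \ref{T3}. Every solution of $(S_1)$ on $[0,1]$ with $\|n(s)\|_\gamma\le M$ satisfies
\[
\int_0^1\chi\,\HH\,ds\le C\K,
\]
where $C$ does not depend on $\beta\ge0$.
\end{lem}

\begin{proof}
Put $\eta^2=\int_0^1\chi S(n)\,ds$. By \eqref{coerc} it is enough to prove $\eta^2\le C\K$. Since $\eta\le C$, we may assume that $\K\le1$ is as small as we wish. By Lemma \ref{compact}, $\eta$ is then as small as we wish, uniformly in $\beta$. We write $\langle g\rangle=\int_0^1\chi g\,ds$, and we keep the notation $\rho=n-\bar n$, $Z=\Delta^{-1}\rho$.

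{\bf Step 1. Reduction to a weak norm.} Test \eqref{EVI}, with $\sigma=\bar n$ and $\Omega(y)=y$, against $\chi$. Using \eqref{win}, we get
\[
\eta^2\le C(\K+\omega^2),\qquad \omega=\sup_sW(n(s),\bar n).
\]
By \eqref{win} and the convexity of $W^2$, we have $W(n(s),\langle n\rangle)\le\K^{1/2}$. The curve $(1-\lambda)\bar n+\lambda\langle n\rangle$, $0\le\lambda\le1$, has flux $-\nabla\langle Z\rangle$ and density at least $(1-\lambda)\min b$. So Proposition \ref{OT}(2) gives $W(\langle n\rangle,\bar n)\le C\|\nabla\langle Z\rangle\|_2$. Hence
\begin{equation}\label{st1}
\eta^2\le C\K+C\|\nabla\langle Z\rangle\|_2^2 .
\end{equation}

{\bf Step 2. The linearized equation.} For $\rho\in L^q$ of mean zero and a vector field $\Phi\in C^1$, define
\[
L\rho(\Phi)=\int\gamma\bar n^{\gamma-1}\rho\dv\Phi+(\rho\nabla\bar V+\bar n\nabla Z)\cdot\Phi=\int\big(h'(\bar n)\rho-Z\big)\dv(\bar n\Phi).
\]
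Test the momentum equation with $\chi(s)\Phi(x)$. By \eqref{win},
\[
\Big|\Big\langle\int n^\gamma\dv\Phi+n\nabla V\cdot\Phi\Big\rangle\Big|\le C\K^{1/2}\|\Phi\|_{C^1}.
\]
We expand the integral around $\bar n$. The term of order zero vanishes, and the linear term is $L\rho(\Phi)$. The remainders $n^\gamma-\bar n^\gamma-\gamma\bar n^{\gamma-1}\rho$ and $\rho\nabla Z$ have $L^1$ norm at most $CS$, by \eqref{coerc}. Therefore
\begin{equation}\label{st2}
\|L\langle\rho\rangle\|_{(C^1)^*}\le C(\K^{1/2}+\eta^2).
\end{equation}

{\bf Step 3. Conclusion.} The operator $L$ is injective. Indeed, if $L\rho=0$, then $h'(\bar n)\rho-Z$ is constant, so $\rho\in L^{q'}$. Multiplying by $\rho$ gives $\int h'(\bar n)\rho^2+|\nabla Z|^2=0$.

It follows that for every $\delta>0$ there is $C_\delta$ with
\[
\|\nabla Z\|_2\le\delta\|\rho\|_q+C_\delta\|L\rho\|_{(C^1)^*}.
\]
Otherwise there would be a sequence with $\|\nabla Z_l\|_2=1$, $\|\rho_l\|_q\le1/\delta$ and $L\rho_l\to0$. By \eqref{comp}, a weak limit of it would be a nonzero element of the kernel of $L$.

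We apply this inequality to $\langle\rho\rangle$, for which $\|\langle\rho\rangle\|_q\le C\eta$. With \eqref{st1} and \eqref{st2} we obtain
\[
\eta^2\le C\delta^2\eta^2+C_\delta'(\K+\eta^4).
\]
We first fix $\delta$ small and then take $\eta$ small. This gives $\eta^2\le C\K$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{T1}}
By \eqref{bound}, $\int_0^Tk^\e\,dt\le M\e^2/\nu_\e\to0$.

{\bf Step 1. The case $\nu>0$.} The currents $j^\e$ are bounded in $L^2(0,T;L^{2\gamma/(\gamma+1)})$. By Proposition \ref{OT}(2), the curves $n^\e$ are uniformly H\"older continuous with respect to $W$. So, along a subsequence, $j^\e\rightharpoonup j$, $n^\e\to n$ in $C([0,T];L^\gamma_{\rm weak})$, and
\[
\delta_\e=\sup_tW(n^\e(t),n(t))\to0 .
\]
By convexity, $|j|^2/n$ is integrable.

Fix $0<\ell<T/2$ and $t_0\in(0,T-\ell)$. Apply \eqref{main} to $n^\e$ with $\sigma=n(t_0)$, and test it with $\chi_\ell(t)=\ell^{-1}\chi((t-t_0)/\ell)$. By Lemma \ref{coul}(1),
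\[
\int\chi_\ell\,U(n^\e)\,dt\le U(n(t_0))+C\Big(\frac{\e^2}{\ell^2}+\frac1\ell\Big)\omega^2+C\omega^a+\int\chi_\ell\,(k^\e+r^\e)\,dt,
\]
where
\[
\omega^2=\sup_{t_0\le t\le t_0+\ell}W^2(n^\e(t),n(t_0))\le2\delta_\e^2+2\ell\int_{t_0}^{t_0+\ell}\!\!\int\frac{|j^\e|^2}{n^\e}.
\]
In particular $\int_0^{T-\ell}\omega^2dt_0\le C(\delta_\e^2+\ell^2)$. We integrate in $t_0$ and let $\e\to0$. Since $U(n^\e)$ is bounded, we obtain
\[
\limsup_{\e\to0}\int_0^TU(n^\e)\,dt\le\int_0^TU(n)\,dt+C(\ell+\ell^a).
\]
As $\ell$ is arbitrary, $n^\e\to n$ strongly in $L^\gamma((0,T)\times\T^d)$.

By \eqref{comp}, $\nabla V^\e(t)\to\nabla V(t)$ in $L^p$ for every $t$, with a uniform bound. So $n^\e\nabla V^\e\to n\nabla V$ in $L^1$. The terms $\e^2j^\e$, $\e^2j^\e\otimes j^\e/n^\e$ and $R^\e$ tend to zero in total mass. Hence $(n,j)$ solves \eqref{DD}.

{\bf Step 2. The case $\nu=0$.} Let $\K^\e(t)$ be the quantity $\K$ for the window $[t,t+\e]$. By \eqref{bound},
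\[
\int_0^{T-\e}\K^\e(t)\,dt\le M\Big(\frac{\e^2}{\nu_\e}+\nu_\e\Big)+\int_0^Tr^\e\,dt\to0 .
\]
So $\K^\e(t)\to0$ for a.e. $t$, along a subsequence. Moreover $b^\e(t+\e s)\rightharpoonup b(t)$ for every $s\in[0,1]$. Lemma \ref{compact} shows that, for a.e. $t$,
\[
\int_0^1\|n^\e(t+\e s)-n(t)\|_\gamma^\gamma\,ds\to0,
\]
where $n(t)$ is the solution of \eqref{EQ} with background $b(t)$. The curve $n$ is bounded in $L^\gamma$, and it is measurable as a pointwise limit of measurable curves.

We integrate in $t$ and use dominated convergence. By the continuity of translations we may replace $n(t)$ by $n(t+\e s)$. This gives $n^\e\to n$ in $L^\gamma((0,T)\times\T^d)$. The limit is unique, so the whole family converges.

In both cases the statements on $\nabla V^\e$ and $b^\e\nabla V^\e$ follow from \eqref{comp} and dominated convergence in time. \qed

\subsection{Proof of Theorem \ref{T2}}
We double the time variable and put $w(t,t')=\frac12W^2(n(t),\bar n(t'))$. Below, $n$ is evaluated at $t$, while $\bar n$ and $\bar V$ are evaluated at $t'$. Inequality \eqref{EVI} with $\sigma=\bar n(t')$ gives
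\[
\e^2\partial_t^2w+\nu\partial_tw+U(n)-U(\bar n)-\int\bar V(n-\bar n)\le k+r+C\Omega(w).
\]
Next apply Proposition \ref{key} to $\bar n$, with $\e=0$, $\sigma=n(t)$ and $M=\infty$. Together with \eqref{taylor} it gives
\[
\nu\partial_{t'}w+U(\bar n)-U(n)-\int\bar V(\bar n-n)\le C\Omega(w).
\]
When we add the two inequalities, the energy terms cancel. Thus, in $\mathcal D'((0,T)^2)$,
\begin{equation}\label{double}
\e^2\partial_t^2w+\nu(\partial_t+\partial_{t'})w\le k(t)+r(t)+C\Omega(w).
\end{equation}

Let $\psi(s)=\frac2\e\sin^2(\pi s/\e)$ on $[0,\e]$, extended by zero. This is a probability density of class $C^{1,1}$, and $\e^2\psi''\ge-4\pi^2\psi$. Put
\[
Y(t')=\int w(t,t')\,\psi(t-t')\,dt,\qquad 0\le t'\le T-\e .
\]
Test \eqref{double} with $\zeta(t')\psi(t-t')$, where $0\le\zeta\in C_c^\infty(0,T-\e)$. Since $w\ge0$ and $\Omega$ is concave, we find
\[
\nu Y'\le4\pi^2Y+C\Omega(Y)+\int(k+r)(t)\,\psi(t-t')\,dt .
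\]

By \eqref{bound}, $\int_0^Tk\,dt\le C\e^2$. Both $n$ and $\bar n$ satisfy $W^2\le C|t_1-t_2|$ between any two times $t_1,t_2$. Let $A$ be the quantity in parentheses in the theorem; we may assume $A\le1$. Then $Y(0)\le CA$, and
\[
Y(t')\le CA+C\int_0^{t'}\Omega(Y).
\]
If $\Omega(y)=y$, Gronwall's lemma gives $Y\le CA$. In the other case Osgood's lemma gives $Y\le CA^\theta$ with $\theta=e^{-CT}$. Finally, $W^2(n(t'),\bar n(t'))\le4Y(t')+C\e$, and the interval $[T-\e,T]$ is covered by the H\"older continuity in time. \qed

\begin{rem}
If the field is switched off, Proposition \ref{key} holds for every $\gamma>1$ and Lemma \ref{coul} is not needed. The proof above then gives the estimate of Theorem \ref{T2}, with $\theta=1$, for the limit from the damped Euler equations to any finite energy solution of the porous medium equation.
\end{rem}

\subsection{Proof of Theorem \ref{T3}}
We use the fast time $s=t/\e$. Put $\mathcal G=E-\E(\bar n,0)=\HH+D$ and $\Lambda=\beta/(1+\beta^2)\le\frac12$. By \eqref{diss}, $\mathcal G$ is nonincreasing and
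\[
\beta\int_s^{s+1}k\le\mathcal G(s)-\mathcal G(s+1).
\]
On the window $[s,s+1]$ we therefore have $\K\le\Lambda^{-1}[\mathcal G(s)-\mathcal G(s+1)]+c_0\bar D$. By Lemma \ref{obs}, there is $C_1\ge1$ such that
\[
\mathcal G(s+1)\le\int_0^1\chi(s')\,\mathcal G(s+s')\,ds'\le\frac{C_1}{\Lambda}\big[\mathcal G(s)-\mathcal G(s+1)\big]+C_1\bar D .
\]
Equivalently,
\[
\mathcal G(s+1)-C_1\bar D\le\frac{C_1}{C_1+\Lambda}\big[\mathcal G(s)-C_1\bar D\big].
\]
Iterating, and using $\mathcal G(0)=\HH(0)$, we get
\[
\HH(s)\le\mathcal G(s)\le Ce^{-c\Lambda s}\HH(0)+C_1\bar D .
\]
Since $\Lambda s=\nu t/(\e^2+\nu^2)$, the theorem follows. \qed

\section{Appendix: Existence of dissipative solutions with small defect}

The restarting argument in Step 3 below follows Feireisl, J\"ungel and Luk\'a\v cov\'a-Medvi\v dov\'a \cite{FJL}, who use it for the Euler system.

\begin{prop}
Let $\e,\nu,\delta>0$ and $b\in L^q(\T^d)$. Let $n_0$ be a probability density and let $\E(n_0,j_0)<\infty$. Then \eqref{S} has a dissipative solution on $[0,\infty)$ with initial data $(n_0,j_0)$ and $\bar D\le\delta$.
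\end{prop}

\begin{proof}
{\bf Step 1. Galerkin approximation.} Let $X_l$ be the space of vector fields that are trigonometric polynomials of degree at most $l$. We mollify $(n_0,j_0)$ with the heat kernel and approximate the resulting velocity uniformly. This gives smooth positive densities $n_{0,l}$ and fields $u_{0,l}\in X_l$ such that $(n_{0,l},n_{0,l}u_{0,l})\rightharpoonup(n_0,j_0)$ and the energies converge.

We look for $u(t)\in X_l$ such that $n_t+\dv(nu)=0$ and, for all $\Phi\in X_l$,
\[
\e^2\frac{d}{dt}\int nu\cdot\Phi=\int(\e^2nu\otimes u+n^\gamma\I):\nabla\Phi+(n\nabla V-\nu nu)\cdot\Phi .
\]
For given $u$, the method of characteristics produces a smooth positive $n$, which depends on $u$ in a locally Lipschitz way. The contraction principle gives a local solution. Taking $\Phi=u$ yields $\frac{d}{dt}\E+\nu\int n|u|^2=0$.

The probability densities with $\|n\|_\gamma\le C$ form a weakly compact set, and a nonzero element of $X_l$ vanishes only on a null set. Hence $\int n|u|^2\ge c_l\|u\|_{X_l}^2$ on this set. So $u$ stays bounded, and the solution $(n_l,j_l=n_lu_l)$ is global.

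{\bf Step 2. The limit $l\to\infty$.} Along a subsequence, $n_l(t)\rightharpoonup n(t)$ in $L^\gamma$ and $j_l(t)\rightharpoonup j(t)$ in $L^{2\gamma/(\gamma+1)}$, locally uniformly in $t$. By \eqref{comp}, $\nabla V_l(t)\to\nabla V(t)$ in $L^p$. By Helly's theorem we may assume that $\E_l(t)\to E(t)$ for every $t$. By convexity, in the weak-$*$ sense of measures,
\[
\e^2\frac{j_l\otimes j_l}{n_l}\rightharpoonup\e^2\frac{j\otimes j}{n}+R_1,\qquad n_l^\gamma\rightharpoonup n^\gamma+R_2,\qquad R_1\ge0,\quad R_2\ge0 .
\]
So \eqref{S} holds with $R=R_1+R_2\I$. For a.e. $t$ we have $D=\frac12\int\tr R_1+\frac1{\gamma-1}\int R_2$, which gives $r\le c_0D$. The other properties in \eqref{diss} follow from weak lower semicontinuity.

{\bf Step 3. Reduction of the defect.} The function $\E(t)$ is lower semicontinuous and $E(t)\le\E(0)$, so $D(t)\to0$ as $t\to0$. Let $t_1=\inf\{t:D(t)>\delta\}>0$. If $t_1=\infty$, we are done. Otherwise there are times $t^l\ge t_1$ with $t^l\to t_1$ and $D(t^l)>\delta$. Hence
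\[
\E(t_1)\le\liminf_l\E(t^l)\le E(t_1)-\delta\le\E(0)-\delta .
\]
We discard the solution after $t_1$ and start Steps 1 and 2 again from $(n(t_1),j(t_1))$, with the new value $E(t_1)=\E(t_1)$. The concatenated solution is dissipative, because $(n,j)$ is weakly continuous at $t_1$ and $E$ jumps down. Each restart lowers the nonnegative energy by at least $\delta$. After at most $\E(0)/\delta$ restarts we obtain a global solution with $D\le\delta$.
\end{proof}

\end{document}
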